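\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\B}[1]{{\bm{#1}}}
\newcommand{\kK}{\kappa_{_{\rm K}}}
\newcommand{\kV}{\kappa_{_{\rm V}}}
\newcommand{\tn}{\tilde\nu}
\newcommand{\VM}{V_{\rm MDR}}
\begin{document}
\title{Turbulent Drag Reduction by Flexible and Rodlike Polymers:
Exact Crossover Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flexible and rodlike polymers take different routes from the
von-K\'arm\'an log-law to the Maximum Drag Reduction (MDR) asymptote.
Ching, Lo and Procaccia obtained these routes by solving a closed set of
balance equations numerically. We solve these equations exactly for every
concentration and prove that the turbulent solution is unique. When the
polymeric viscosity $\tn$ is large, the velocity profiles of each kind of
polymer collapse on an explicit scaling function, with an error bound that
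is uniform in the distance from the wall. The MDR is approached like
$\tn^{-1}$ for flexible polymers and like $\tn^{-1/2}$ for rods.
Nevertheless both reach a Newtonian plug at a distance proportional to
$\tn$, and both overshoot the MDR on the way. We also show, without any
closure, that the layer of depleted Reynolds stress can grow at most
linearly with $\tn$, up to a factor of the bulk velocity.
\end{abstract}
\maketitle

\section{Introduction}

Polymers dissolved in a turbulent channel flow increase the mean velocity
obtained from a given pressure head \cite{Virk,RMP}. Let $x$ point along
the flow and $y$ away from the wall. Let $L$ be the half-height of the
channel, $p'$ the driving pressure gradient per unit density and $\nu_0$ the
kinematic viscosity of the solvent. Different flows are compared in wall
units,
\begin{equation}
{\rm Re}\equiv \frac{L\sqrt{p'L}}{\nu_0}\ ,\quad
y^+\equiv\frac{y\,{\rm Re}}{L}\ ,\quad
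V^+\equiv\frac{V}{\sqrt{p'L}}\ .
\end{equation}
We use these units throughout and drop the superscript. Outside the viscous
sub-layer, whose width is $\delta\approx6$, a Newtonian profile tends to the
von-K\'arm\'an law
\begin{equation}
V(y)=\kK^{-1}\ln y+B\ . \label{LLW}
\end{equation}
With enough polymer one observes instead Virk's Maximum Drag Reduction (MDR)
asymptote \cite{Virk}, whose slope is $\kV^{-1}\approx12$. Benzi {\em et al.}
\cite{master} identified it with the edge of existence of turbulent
solutions, and found $\kV^{-1}=2\delta$:
\begin{equation}
\VM(y)=\begin{cases} y\ , & y\le2\delta\ ,\\
2\delta\ln\left(e\,y/2\delta\right)\ , & y\ge2\delta\ .\end{cases}
\label{MDR}
\end{equation}

The passage from (\ref{LLW}) to (\ref{MDR}) depends on the additive.
Measured profiles for flexible polymers stay on the MDR and then turn into a
``Newtonian plug'' parallel to (\ref{LLW}). Those for rodlike polymers fan
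out between the two laws \cite{Escudier}. Ching, Lo and Procaccia \cite{CLP}
reproduced both scenarios by solving the balance equations for momentum and
energy numerically, for selected values of the ratio $\tn=\nu_p/\nu_0$ of
polymeric to solvent viscosity. Their calculation is the account of the two
scenarios given in the review \cite{RMP}. For rods it was extended to finite
Re, again numerically, in \cite{Amar}, and the underlying effective
viscosity picture was compared with simulations in \cite{DNS}. The closest
analytic result is that of \cite{Saturation}. There the profile for flexible
polymers is drawn as two logarithms, joined where the viscosity required by
the MDR equals that of fully stretched chains. This gives a crossover point
linear in the concentration, up to an undetermined factor. Other mean-flow
models for fibers and polymers are found in \cite{Roy,Gillissen}.

The purpose of this paper is to replace the numerical scenarios of
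\cite{CLP} by exact laws. We obtain the solution for all $y$ and $\tn$, the
width of the viscous sub-layer, the rate of approach to the MDR, the shape
of the crossover, and the velocity increment in the plug including its
constant term. Two of the findings change the accepted picture. First, the
distinction between the polymers is one of exponents near the wall, but only
one of prefactors in the plug. Second, the MDR is not an upper bound on the
solutions of the equations from which it was derived.

In Sect.~II we recall the balance equations, solve them, and analyze the
limit of large $\tn$. We also derive there an inequality that follows from
the equations of motion without closure. Sect.~III collects the resulting
crossover laws and discusses their scope.

\section{Theory of the Crossover}

\subsection{The balance equations}

Denote by $S=dV/dy$ the mean shear, by $W$ the Reynolds stress, by $K$ the
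turbulent kinetic energy and by $\nu$ the effective viscosity. For
$y\ll{\rm Re}$ the model of \cite{CLP}, which builds on \cite{PRL,master},
consists of
\begin{gather}
\nu S+W=1\ , \label{mom}\\
WS=\nu\,\frac{a^2K}{y^2}+b\,\frac{K^{3/2}}{y}\ ,\qquad
W=\frac{a^2}{\Delta^2}\,K\ , \label{en}\\
\nu=1+\alpha(y-\Delta)\ ,\qquad \Delta=\frac{\delta}{1-\alpha\delta}\ ,
\label{lin}\\
\nu=1+\tn A^m\ ,\qquad A\equiv\frac{\sqrt K}{Sy}\ . \label{pol}
\end{gather}
The nature of the polymer enters only through the exponent
\cite{paperB,PRE},
\begin{equation}
m=1\quad(\mbox{flexible})\ ,\qquad m=2\quad(\mbox{rodlike})\ .
\end{equation}
As in \cite{CLP}, the equations are solved at each $y$ separately, so that
$\alpha$ and $\Delta$ depend on $y$. We call a solution turbulent if $S$,
$W$ and $\Delta$ are positive. Where no turbulent solution exists the flow
is viscous, with $W=0$ and $S=1$.

The constants used in \cite{CLP} are $a=3$, $b=0.321$ and $\delta=6$. They
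give
\begin{equation}
\lambda\equiv b\,\delta^2/a^3=0.428\ .
\end{equation}
All the numbers quoted below refer to these values. The derivations hold for
any real $m\ge1$ and any positive constants with $0.37\le\lambda<2$.

\subsection{Solving the equations}

The equations become explicit when $\Delta$, rather than $\nu$, is taken as
the unknown. Define
\begin{equation}
\eta=\frac y\delta\ ,\quad \theta=\frac\Delta\delta\ ,\quad
q=\frac{\nu\Delta}{y}\ ,\quad w=\sqrt W\ ,
\end{equation}
and write $\mu=\lambda\theta^2$. Eliminating $\alpha$ from Eq.~(\ref{lin})
gives
\begin{align}
\nu-1&=(\theta-1)(\eta-\theta)/\theta\ , \label{nu}\\
1-q&=(2-\theta)(1-\theta/\eta)\ . \label{q}
\end{align}
Dividing the energy balance (\ref{en}) by $W$ we find the logarithmic slope
of the profile,
\begin{equation}
H\equiv yS/\delta=\theta P\ ,\qquad P\equiv q+\mu w\ . \label{H}
\end{equation}
The momentum balance (\ref{mom}) now reads $qP=1-w^2$, or
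\begin{equation}
q^2+\mu qw+w^2=1\ . \label{conic}
\end{equation}
Its positive root is
\begin{equation}
w=\frac{D-\mu q}{2}\ ,\qquad D\equiv\sqrt{\mu^2q^2+4(1-q^2)}\ . \label{w}
\end{equation}
Lastly, $\sqrt K=w\Delta/a$ and $yS=\Delta P$ imply
\begin{equation}
A=\frac1{aZ}\ ,\qquad Z\equiv\frac Pw=\mu+\frac qw\ .
\end{equation}
Equation (\ref{pol}) is therefore equivalent to
\begin{equation}
\tn=F_m(\theta,\eta)\equiv
\frac{(\theta-1)(\eta-\theta)}{\theta}\,(aZ)^m\ . \label{F}
\end{equation}

A turbulent solution has $\nu>1$ by Eq.~(\ref{pol}) and $0<q<1$ by
Eq.~(\ref{conic}). Hence $\theta=q\eta/\nu<\eta$, and Eqs.~(\ref{nu}) and
(\ref{q}) force
\begin{equation}
1<\theta<\min(\eta,2)\ . \label{range}
\end{equation}
Conversely, every $\theta$ in this range yields a turbulent solution, with
$\tn$ given by Eq.~(\ref{F}). Equations (\ref{nu})--(\ref{F}) are thus the
complete solution in parametric form. The velocity is
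$V=\delta\int_0^\eta H\,d\eta'/\eta'$.

In \cite{CLP} Eq.~(\ref{nu}) was solved for $\theta$, and the root
$\theta\le\sqrt\eta$ was kept. This is the only admissible root when
$y\ge4\delta$. For $\delta<y<4\delta$ the solution passes to the other root
as $\tn$ grows. Equation (\ref{F}) covers both.

\subsection{Uniqueness of the solution}

We show that $F_m$ increases strictly with $\theta$ in the range
(\ref{range}). Regarding $q$ and $\mu$ as independent, Eq.~(\ref{conic})
gives
\begin{align}
\partial_qw&=-\frac{2q+\mu w}{D}\ , &
\partial_\mu w&=-\frac{qw}{D}\ , \label{dw}\\
\partial_q\ln Z&=\frac{2}{DwP}\ , &
\partial_\mu\ln Z&=\frac{1+w^2}{DP}\ . \label{dZ}
\end{align}
At fixed $\eta$ both $q$ and $\mu$ increase with $\theta$, so $w$ decreases
and $Z$ increases. Since $F_m=F_1(aZ)^{m-1}$, it is enough to treat $m=1$.

Put $E=(1-q)\,\partial_q\ln Z$. Using Eq.~(\ref{q}),
\begin{align}
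\theta\,\partial_\theta\ln F_1={}&\frac1{\theta-1}
+\frac{\theta E}{2-\theta}-\frac{\theta(1-E)}{\eta-\theta}\nonumber\\
&+2\mu\,\partial_\mu\ln Z\ . \label{dF}
\end{align}
Only the third term can be negative. Let $\chi=\mu q/D$, which lies between
0 and 1, and let $M=\min(\mu,1)$. Equation (\ref{conic}) implies
\begin{equation}
P\le\frac1q\ ,\quad 1-q^2=w(w+\mu q)\ ,\quad w+\mu q\ge M\ . \label{aux}
\end{equation}
The last inequality holds because
$(w+\mu q)^2\ge M^2(w^2+\mu qw+q^2)$. From Eqs.~(\ref{dZ}) and (\ref{aux})
we get $\mu\,\partial_\mu\ln Z\ge\chi$ and
\begin{equation}
E=\frac{2(w+\mu q)}{(1+q)DP}\ge\frac{2q}{1+q}\Big(1-\frac wD\Big)\ .
\end{equation}
Consequently
\begin{equation}
\frac{1-E}{1-q}\le\frac1{1+q}+\frac{2q}{D(w+\mu q)}
\le1+\frac{2\chi}{\mu M}\ .
\end{equation}
Also $\theta(1-q)/(\eta-\theta)=\theta(2-\theta)/\eta<2-\theta$. Inserting
these bounds in Eq.~(\ref{dF}) we obtain
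\begin{equation}
\theta\,\partial_\theta\ln F_1>\frac1{\theta-1}-(2-\theta)
+2\chi\Big[1-\frac{2-\theta}{\mu M}\Big]\ .
\end{equation}
If the square bracket is not negative, the RHS is positive. If it is
negative, then $M=\mu$, and replacing $\chi$ by 1 can only lower the RHS.
With $2-\theta\le1/\theta$ this leaves at least
\begin{equation}
\frac1{\theta-1}+\theta-\frac{2(2-\theta)}{\lambda^2\theta^4}
\ge\frac{\theta}{\theta-1}-\frac{2}{\lambda^2\theta^5}\ .
\end{equation}
The maximum of $2(\theta-1)/\theta^6$ is $2\cdot5^5/6^6<0.134$, so the last
expression is positive for $\lambda\ge0.37$. This proves the monotonicity.

To find the range of $F_m$ we extract its singular factors. The function
\begin{equation}
G\equiv(1-q)Z=\frac{P(w+\mu q)}{1+q}
\end{equation}
is smooth and positive on the closed rectangle $0\le q\le1$,
$\lambda\le\mu\le4\lambda$, and it equals $\mu/2$ at $q=1$. In terms of $G$,
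\begin{equation}
F_m=\frac{\theta-1}{\theta}\,
\frac{(a\eta G)^m}{(2-\theta)^m(\eta-\theta)^{m-1}}\ . \label{FG}
\end{equation}
Thus $F_m\to0$ as $\theta\to1$. At the other end of the range (\ref{range})
$F_m$ diverges, with one exception. For $m=1$ and $\eta<2$ it tends to the
finite value
\begin{equation}
\tn_c(\eta)=\frac{a\lambda\,\eta^2(\eta-1)}{2(2-\eta)}\ . \label{nuc}
\end{equation}
We conclude that {\em for every $y>\delta$ and $\tn>0$ there is exactly one
turbulent solution, except when $m=1$, $y<2\delta$ and $\tn\ge\tn_c$, in
which case there is none}. There is none for $y\le\delta$ either.

\subsection{Comparison with the Newtonian flow}

The Newtonian solution is $\theta=1$, $q=q_{\rm N}\equiv1/\eta$. The
integral of Eq.~(\ref{H}) is then elementary, and for large $y$ it gives
Eq.~(\ref{LLW}) (cf.~\cite{PRL}) with
\begin{equation}
\kK^{-1}=\lambda\delta\ ,\quad
B=\delta\Big[2-\lambda+\lambda\ln\frac{4}{(2+\lambda)\delta}\Big]\ .
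\end{equation}
Numerically $\kK^{-1}=2.568$ and $B\approx6.11$. This line meets the
logarithmic part of the MDR at $y_{\rm N}\approx12.6$.

Since $\theta$ increases with $\tn$, the Reynolds stress at any turbulent
point decreases strictly with $\tn$. Moreover $F_2=aZF_1>a\lambda F_1$. If
$a\lambda\ge1$ (here $a\lambda=1.284$), rods therefore have the smaller
$\theta$ at equal $\tn$, and
\begin{equation}
W_{\rm flexible}<W_{\rm rodlike}<W_{\rm N}\qquad(y>\delta)\ . \label{order}
\end{equation}

Next we compare the shears. Let $P_0(q)$ be $P$ evaluated at $\mu=\lambda$.
Since $\partial_\mu P=2w^2/D\ge0$, we have $H\ge\theta P_0(q)$, while
$H_{\rm N}=P_0(q_{\rm N})$. By Eq.~(\ref{w}) $P_0$ is concave, with
$P_0(1)=1$ and $P_0'(1)=-1$. By Eq.~(\ref{q}),
\begin{equation}
0<q-q_{\rm N}=(\theta-1)\Big(1-\frac{\theta-1}{\eta}\Big)<\theta-1\ .
\end{equation}
If $P_0(q_{\rm N})\le1$, concavity gives $P_0(q)\ge P_0(q_{\rm N})$.
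Otherwise it gives $P_0(q)\ge1$, and then $P_0'\ge-1$ implies
$\theta P_0(q)\ge P_0(q)+\theta-1>P_0(q_{\rm N})$. In both cases
\begin{equation}
S(y)>S_{\rm N}(y)\qquad(y>\delta)\ . \label{DR}
\end{equation}
The same is true at viscous points, where $S=1$.

Finally, $Z>\lambda$ implies $\nu-1<\tn/(a\lambda)^m$. At fixed $\tn$ and
large $\eta$, both $\theta-1$ and $q$ are therefore $O(1/\eta)$, and
$H=\lambda+O(1/\eta)$. It follows that $V-V_{\rm N}$ increases to a finite
positive limit $\Delta V$. Every profile ends in a Newtonian plug, for rods
as well as for flexible polymers.

\subsection{The limit of large concentrations}

Far from the wall Eq.~(\ref{q}) reduces to $q=\theta-1$. We therefore
evaluate $w$, $P$ and $Z$ at $q=t$ and $\mu=\lambda(1+t)^2$, with $0<t<1$,
and define
\begin{equation}
h(t)=(1+t)P\ ,\qquad X_m(t)=\frac{1+t}{t\,(aZ)^m}\ . \label{hX}
\end{equation}
Here $h(0)=\lambda$ and $h(1)=2$, and $X_m$ decreases strictly from
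$\infty$ to $0$. With $\xi=\eta/\tn$, Eqs.~(\ref{H}) and (\ref{F}) reduce to
$H=h(t)$ and $\xi=X_m(t)$. This suggests the scaling function
\begin{equation}
g_m\big(X_m(t)\big)=-\delta\int_t^1[h(t')-2]\,
\frac{d\ln X_m}{dt'}\,dt'\ . \label{g}
\end{equation}
We now prove that for all $y>0$ and all $\tn\ge2$
\begin{equation}
\Big|V(y)-\VM(y)-g_m\Big(\frac{y}{\delta\tn}\Big)\Big|\le C\,r_m\ ,
\label{main}
\end{equation}
where $r_1=\tn^{-1}\ln\tn$, and $r_m=\tn^{-1/m}$ for $m>1$. Here and below
$C$ stands for constants that depend only on $a$, $b$, $\delta$ and $m$. We
abbreviate $\epsilon=\tn^{-1/m}$, and note that the MDR has
$H_{\rm MDR}=\min(\eta,2)$.

Consider first $\eta\le4$. At viscous points $H=H_{\rm MDR}$. At turbulent
points Eq.~(\ref{FG}) gives
\begin{equation}
(2-\theta)(\eta-\theta)^{1-1/m}\le C\epsilon\ . \label{in1}
\end{equation}
By Eqs.~(\ref{q}) and (\ref{aux}), $1-q$ and $w$ are then at most
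$C\epsilon$, so $|H-\theta|\le C\epsilon$. Let $\zeta=\min(\eta,2)-\theta$.
For $\eta>2$ we use $\eta-\theta\ge\eta-2$ in Eq.~(\ref{in1}). For $\eta<2$
we use $2-\theta=\zeta+2-\eta\ge\zeta^{1/m}(2-\eta)^{1-1/m}$. In both cases
$\zeta\le C\epsilon|\eta-2|^{1/m-1}$, and hence
\begin{equation}
|H-H_{\rm MDR}|\le C\epsilon\,|\eta-2|^{1/m-1}\ . \label{in2}
\end{equation}
The singularity is integrable, so $|V-\VM|\le C\epsilon$ for $\eta\le4$.

For $\eta\ge4$ put $s=1/\eta$. The logarithm of Eq.~(\ref{FG}) is
\begin{equation}
\ln\xi=m\ln(2-\theta)-\ln(\theta-1)+\phi(\theta,s)\ , \label{log}
\end{equation}
with $\phi=\ln[\theta(1-\theta s)^{m-1}(aG)^{-m}]$. Both $\phi$ and
$H(\theta,s)$ are smooth on the closed rectangle $1\le\theta\le2$,
$0\le s\le1/4$. At $s=0$ the RHS of Eq.~(\ref{log}) is $\ln X_m(\theta-1)$.
It follows that $1-t\le C\min(1,X_m^{1/m})$. It also follows that
$-t(1-t)\,d\ln X_m/dt$ is continuous on $[0,1]$, with end values 1 and $m$.
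This function is positive in between, so it is bounded away from zero.
Writing $\hat h(\xi)$ for $h$ as a function of $\xi=X_m(t)$, we therefore
have
\begin{equation}
|\hat h-2|+\Big|\frac{d\hat h}{d\ln\xi}\Big|\le C\min(1,\xi^{1/m})\ .
\label{hhat}
\end{equation}
In particular $g_m=\delta\int_0^\xi(\hat h-2)\,d\xi'/\xi'$ converges, and
$|g_m|\le C\epsilon$ for $\eta\le4$. This proves Eq.~(\ref{main}) in that
range.

For $\eta\ge4$, Eq.~(\ref{log}) shows that the exact solution satisfies
$X_m(\theta-1)=\xi'$ with $|\ln(\xi'/\xi)|\le Cs$. Since $H(2,s)=2$ for all
$s$, we also have $|H(\theta,s)-H(\theta,0)|\le Cs(2-\theta)$, where
$H(\theta,0)=\hat h(\xi')$. Together with Eq.~(\ref{hhat}) this gives
\begin{equation}
|H-\hat h(\xi)|\le\frac C\eta\min\big[1,(\eta/\tn)^{1/m}\big]\ .
\end{equation}
The integral of the RHS against $d\eta/\eta$ from 4 to $\infty$ is at most
$Cr_m$. This completes the proof of Eq.~(\ref{main}).

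The leading correction at a fixed distance from the wall can also be found.
Put $Y=y/2\delta$ and let $\tn\to\infty$. For $Y>1$ we have $\theta\to2$,
$\nu\to Y$ and $P\to1$. Equation (\ref{pol}) then gives
\begin{equation}
w=aAP\simeq a\epsilon\,(Y-1)^{1/m}\ . \label{wsmall}
\end{equation}
By Eqs.~(\ref{conic}) and (\ref{q}), $P-1\simeq1-q\simeq2\lambda w$ and
$2-\theta\simeq2\lambda wY/(Y-1)$. Hence
\begin{equation}
H-2=2a\lambda\epsilon\,(Y-1)^{1/m-1}(Y-2)+o(\epsilon)\ .
\end{equation}
For $Y<1$ the correction is $o(\epsilon)$. Indeed, for $m=1$ the point
eventually becomes viscous. For $m>1$ Eq.~(\ref{in1}) gives
$\zeta=O(\epsilon^{m/(m-1)})$, and $H-\eta=O(\zeta)$. The bound (\ref{in2})
holds on any bounded interval of $\eta$, with a constant depending on the
interval. Dominated convergence thus yields
\begin{equation}
\frac{V-\VM}{\epsilon}\to\frac{2a}{\kK}
\int_1^Y\frac{Y'-2}{(Y'-1)^{1-1/m}}\,\frac{dY'}{Y'}\ . \label{near}
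\end{equation}

\subsection{The polymeric stress without closure}

In this subsection we do not use Eqs.~(\ref{mom})--(\ref{pol}). Consider the
Navier-Stokes equations for the velocity $\B U$, with a polymeric stress
$\B\sigma$ and no slip at the walls. We assume a smooth flow with finite
mean energy, whose statistics are stationary, homogeneous parallel to the
walls and symmetric about the mid-plane. The mean momentum and the total
energy then obey
\begin{gather}
S+\langle\sigma_{xy}\rangle=\tau-W\ ,\qquad \tau\equiv1-y/{\rm Re}\ ,
\label{exmom}\\
\int_0^{\rm Re}\big\langle|\B\nabla\B U|^2+\varepsilon_p\big\rangle\,dy
=U_b\equiv\frac1{\rm Re}\int_0^{\rm Re}V\,dy\ . \label{exen}
\end{gather}
Here $\varepsilon_p$ is the rate of dissipation by the polymers, and the
bulk velocity $U_b$ equals the power supplied by the pressure head. For both
kinds of polymer we claim the pointwise inequality
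\begin{equation}
\sigma_{xy}^2\le\Lambda\,\varepsilon_p\ ,\qquad
\Lambda=\begin{cases}\tn/2 & (\mbox{flexible})\ ,\\
3\tn/2 & (\mbox{rodlike})\ .\end{cases} \label{point}
\end{equation}

For non-Brownian rods with orientation $\B n$ the stress is
$\sigma_{ij}=6\tn\,\overline{n_in_j\gamma}$, where
$\gamma=n_kn_l\,\partial_lU_k$ and the bar is an average over orientations
\cite{DE}. Then $\varepsilon_p=6\tn\,\overline{\gamma^2}$, and
Eq.~(\ref{point}) follows from $|n_xn_y|\le1/2$. The same argument applies
to the factorized stress used in \cite{CLP}.

For flexible polymers we take the FENE-P model. We normalize the
conformation tensor $\B R$ by the maximal extension, so that it is positive
definite with ${\rm tr}\,\B R<1$, and $\tn$ is the viscosity scale of the
stretched chains. With $\gamma_p$ the relaxation rate and $R_0$ a positive
constant that fixes the size of the coil,
\begin{gather}
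\B\sigma=\tn\gamma_p\Big[\frac{\B R}{1-{\rm tr}\,\B R}-R_0\B 1\Big]\ ,\\
\dot R_{ij}=R_{kj}\partial_kU_i+R_{ik}\partial_kU_j-\sigma_{ij}/\tn\ ,
\end{gather}
where the dot is the material derivative. The standard free energy (see
e.g.~\cite{HuLelievre}) is
\begin{equation}
\Psi=-\frac{\tn\gamma_p}{2}
\big[\ln(1-{\rm tr}\,\B R)+R_0\ln\det\B R\big]\ .
\end{equation}
Since $\partial\Psi/\partial\B R=\B\sigma\B R^{-1}/2$, it obeys
$\dot\Psi=\sigma_{ij}\partial_jU_i-\varepsilon_p$ with
$\varepsilon_p={\rm tr}(\B\sigma^2\B R^{-1})/2\tn$. The tensors $\B\sigma$
and $\B R$ commute. In terms of their eigenvalues the Cauchy-Schwarz
inequality gives
\begin{equation}
4\sigma_{xy}^2\le\Big(\sum_i|\sigma_i|\Big)^2
\le\sum_iR_i\sum_j\frac{\sigma_j^2}{R_j}\le2\tn\,\varepsilon_p\ ,
\end{equation}
which is Eq.~(\ref{point}).

Equations (\ref{exmom}) and (\ref{point}) now imply
\begin{align}
(\tau-W)^2&\le(1+\Lambda)\big(S^2+\langle\sigma_{xy}\rangle^2/\Lambda\big)
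\nonumber\\
&\le(1+\Lambda)\big\langle|\B\nabla\B U|^2+\varepsilon_p\big\rangle\ .
\end{align}
Integrating and using Eq.~(\ref{exen}) we arrive at
\begin{equation}
\int_0^{\rm Re}(\tau-W)^2\,dy\le(1+\Lambda)\,U_b\ . \label{sum}
\end{equation}
This holds for any Re and any relaxation time. Laminar Newtonian flow
attains equality.

\section{Results}

The two kinds of polymer differ already in the viscous sub-layer. By
Eq.~(\ref{nuc}), turbulence sets in at $y=\delta\eta_0$, where
\begin{align}
a\lambda\,\eta_0^2(\eta_0-1)&=2\tn\,(2-\eta_0) &&(\mbox{flexible})\ ,\\
\eta_0&=1 &&(\mbox{rodlike})\ .
\end{align}
Flexible polymers widen the sub-layer continuously from $\delta$ to
$2\delta$. Rods weaken the fluctuations between $\delta$ and $2\delta$, but
do not extinguish them at any finite concentration. At equal $\tn$ rods
leave the larger Reynolds stress at every $y>\delta$, cf.\
Eq.~(\ref{order}). By Eq.~(\ref{DR}), both additives reduce the drag at
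every concentration.

The main result of this paper is the uniform crossover law (\ref{main}),
together with its near-wall refinement (\ref{near}). Performing the integral
in the latter, with $v=\sqrt{Y-1}$, we find for fixed $y>2\delta$
\begin{align}
V-\VM&\simeq\frac{2a}{\kK}\,\frac{Y-1-2\ln Y}{\tn}
&&(\mbox{flexible})\ , \label{nf}\\
V-\VM&\simeq\frac{4a}{\kK}\,\frac{v-2\arctan v}{\sqrt{\tn}}
&&(\mbox{rodlike})\ . \label{nr}
\end{align}
These formulae are the quantitative form of the two scenarios of
\cite{CLP}. In both the lag behind the MDR is largest at $y=4\delta$, where
it equals $5.95/\tn$ for flexible polymers and $17.6/\sqrt{\tn}$ for rods.
To follow the MDR equally closely near the wall, rods thus need a value of
$\tn$ that scales as the {\em square} of the flexible one. Equation
(\ref{wsmall}) also gives $K\simeq(y-2\delta)^2/\tn^2$ for flexible polymers
and $K\simeq2\delta(y-2\delta)/\tn$ for rods. These are the power laws
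checked numerically in \cite{CLP}, now with their amplitudes.

\begin{table}
\caption{Values of the explicit functions that enter Eq.~(\ref{hX}). The
local logarithmic slope is $\delta h$ and the Reynolds stress is $w^2$. Each
state is realized at $y=\delta\tn(1+t)/[t(aZ)^m]$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$t$ & $w$ & $h$ & $aZ$\\ \hline
0   & 1     & 0.428 & 1.284\\
0.1 & 0.969 & 0.662 & 1.863\\
0.2 & 0.920 & 0.920 & 2.501\\
0.3 & 0.852 & 1.191 & 3.227\\
0.4 & 0.764 & 1.457 & 4.087\\
0.5 & 0.658 & 1.701 & 5.168\\
0.6 & 0.536 & 1.900 & 6.644\\
0.7 & 0.402 & 2.036 & 8.932\\
0.8 & 0.262 & 2.095 & 13.31\\
0.9 & 0.125 & 2.078 & 26.18\\
1   & 0     & 2     & $\infty$
\end{tabular}
\end{ruledtabular}
\end{table}

Far from the wall the polymers are much more alike. The functions $h(t)$ and
$w(t)$ do not depend on $m$, so both additives pass through the same
sequence of states, listed in Table~\ref{tab}. They differ only in where
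each state occurs. Integrating Eq.~(\ref{g}) by parts we find, for
$\xi\to\infty$,
\begin{gather}
g_m(\xi)=-(2-\lambda)\,\delta\ln(\xi/\xi_m)+o(1)\ ,\\
\ln\xi_m\equiv\frac1{2-\lambda}\int_0^1h'(t)\ln X_m(t)\,dt\ . \label{xim}
\end{gather}
Since the error in Eq.~(\ref{main}) is uniform in $y$, we may let
$y\to\infty$ there. The velocity increment in the plug is
\begin{gather}
\Delta V=\big(\kV^{-1}-\kK^{-1}\big)\ln\frac{y_v}{y_{\rm N}}+O(r_m)\ ,
\label{DV}\\
y_v=\delta\,\xi_m\tn\ . \label{yv}
\end{gather}
For flexible polymers this has the form proposed in \cite{Saturation}. Here
it is derived from the balance equations, the constant is determined, and
the same law is found to hold for rods.

To evaluate the constant we rewrite Eq.~(\ref{xim}) with smooth integrands,
\begin{gather}
\ln\xi_m=\ln\frac{2}{(a\lambda)^m}+\frac{J_0-mJ_1}{2-\lambda}\ ,\\
J_0=\int_0^1\frac{h-\lambda}{t(1+t)}\,dt\ ,\quad
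J_1=\int_0^1(2-h)\frac{d\ln Z}{dt}\,dt\ . \nonumber
\end{gather}
The derivative of $\ln Z$ is supplied by Eq.~(\ref{dZ}). Simpson's rule,
applied by hand on the points of Table~\ref{tab}, gives $J_0\approx1.62$ and
$J_1\approx1.28$. (None of the derivations relies on such quadratures.) Thus
$y_v\approx11.6\,\tn$ for flexible polymers and $y_v\approx4.0\,\tn$ for
rods, and
\begin{align}
\Delta V&\approx9.43\ln(0.92\,\tn) &&(\mbox{flexible})\ ,\\
\Delta V&\approx9.43\ln(0.32\,\tn) &&(\mbox{rodlike})\ .
\end{align}
When ${\rm Re}\gg y_v$, rods therefore match the drag reduction of flexible
polymers if their $\tn$ is larger by a {\em fixed} factor,
$\xi_1/\xi_2\approx2.9$. Their slow approach to the MDR near the wall greatly
overstates their disadvantage as drag reducers.

The solution also shows that the profiles are not confined below the MDR.
Near $t=1$ we have $w=O(1-t)$, and so
\begin{equation}
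h=\frac{1+t}{t}\,(1-w^2)=2+(1-t)+O\big((1-t)^2\big)\ .
\end{equation}
Hence $g_m\simeq(2ma/\kK)(\xi/2)^{1/m}$ is {\em positive} for small $\xi$.
By Eq.~(\ref{main}), the largest excess of $V$ over $\VM$ tends to
$\max g_m>0$ as $\tn\to\infty$, while its position moves outward in
proportion to $\tn$. Equations (\ref{nf}) and (\ref{nr}) place the crossing
of the MDR at $y\approx42$ for flexible polymers and $y\approx77$ for rods.
From Table~\ref{tab} the logarithmic slope reaches about 12.6, and
quadrature of Eq.~(\ref{g}) gives a maximal excess of about 1.2 and 2.3 wall
units respectively. This is a few percent of $V$, and is easily missed on a
plot.

The overshoot has a simple origin. The cascade term in Eq.~(\ref{H}) is
linear in $\sqrt W$, so $W$ vanishes quadratically at the edge of
turbulence. The viscosity changes linearly there, and $S=(1-W)/\nu$ is
accordingly larger just inside the turbulent range than on its edge. The
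same happens in the simplified equations of \cite{master}, which omit a
factor $\theta^3$ in the cascade term. Far from the wall they read
$yS=(1-W)/\alpha$ and $1-\alpha^2\Delta^2=W+\alpha\sqrt W/\kK$, so that
$yS>2\delta$ for $\alpha$ slightly below $1/2\delta$. In that version the
relative excess is only about $\lambda^2/256$, less than $0.1\%$. The
identification of the MDR with the edge solution \cite{master} is thus
confirmed by Eq.~(\ref{near}), but the accompanying statement that the edge
maximizes the shear is only approximately true. This small effect should not
be confused with the relaminarization observed in \cite{Hof}.

The solution carries over to the extension of \cite{Amar}, in which Brownian
rotation of the rods adds a uniform viscosity. There
$\nu=\Gamma+\tn A^2$ with $\Gamma=1+\beta\tn$, and $\beta$ is small in
strong shear. As noted in \cite{Amar}, the replacements $y\to y/\Gamma$ and
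$\tn\to\tn/\Gamma$ restore Eqs.~(\ref{mom})--(\ref{pol}). For
$\tn/\Gamma\gg1$, Eq.~(\ref{DV}) then becomes
\begin{equation}
\Delta V\simeq\big(\kV^{-1}-\kK^{-1}\big)\ln\frac{y_v}{y_{\rm N}}
-\kV^{-1}\ln\Gamma\ .
\end{equation}
At fixed small $\beta$ this has a maximum as a function of $\tn$, at
$\Gamma=\kK/\kV=2/\lambda\approx4.7$. Provided the plug fits in the channel,
the model predicts that rods are most effective at the concentration that
raises the viscosity at the wall by this factor.

Finally we note the limits of these statements. The crossover laws above are
exact consequences of the closure (\ref{mom})--(\ref{pol}), which has not
itself been derived rigorously from the equations of motion. It needs
corrections at moderate Re \cite{DNS}, and the logarithmic form of the MDR
has been questioned \cite{White}. As in \cite{CLP}, the coefficient of order
unity in Eq.~(\ref{pol}) was set to one. Restoring it rescales $\tn$
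separately for each polymer. This would affect the comparison (\ref{order})
and prefactors such as 2.9, but not the exponents, the shape of $g_m$ or the
size of the overshoot.

The scale of the crossover has independent support from Eq.~(\ref{sum}).
Suppose that the Reynolds stress carries at most half of the total stress
throughout $0<y<y_*\le{\rm Re}$. The LHS of Eq.~(\ref{sum}) is then at least
$y_*/12$, and
\begin{equation}
y_*\le12\,(1+\Lambda)\,U_b\ .
\end{equation}
For any profile bounded by a log-law, $U_b=O(\ln{\rm Re})$. At fixed
concentration such a layer must therefore occupy a vanishing fraction of the
channel as ${\rm Re}\to\infty$. Apart from this logarithm, the linear growth
(\ref{yv}) is the fastest that the equations of motion allow, for flexible
and rodlike polymers alike.

\end{document}
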